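\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{The sharp Hardy--Morrey inequality on mean convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In each dimension and for all sufficiently large $p$, we show that the Hardy--Morrey inequality holds on an open set with the sharp constant of the half space if and only if the set is mean convex. We also show that a mean convex set has an extremal only when one of its components is a half space. The proof uses the symmetry and monotonicity of Morrey extremals to control their flux, and then reroutes this flux along normal segments to the boundary.
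\end{abstract}

\section{Introduction}
Let $\Omega\subsetneq\R^n$ be open and set $d(x)=\operatorname{dist}(x,\R^n\setminus\Omega)$. When $\Omega$ is convex, Hardy's inequality
\be\label{Hardy}
\left(\frac{p-1}{p}\right)^p\int_\Omega\frac{|u|^p}{d^p}dx\le\int_\Omega|Du|^pdx,\quad u\in C_c^\infty(\Omega),
\ee
holds with the same constant as on a half space \cite{MMP}. Barbatis, Filippas and Tertikas observed that it is enough to assume
\be\label{MC}
\Delta d\le 0\quad\text{in }\Omega
\ee
in the sense of distributions \cite{BFT}. For $C^2$ domains, \eqref{MC} means that $\partial\Omega$ has nonnegative mean curvature \cite{LLL,Psa}. We will call any open set satisfying \eqref{MC} {\it mean convex}. Thin solid tori and the two sides of a catenoid are examples.

For $p>n$, let ${\cal D}^{1,p}(\R^n)$ consist of the continuous functions with weak gradient in $L^p$, and let $C_*$ be the best constant in Morrey's inequality
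$$
\sup_{x\ne x'}\frac{|u(x)-u(x')|}{|x-x'|^{1-n/p}}\le C_*\left(\int_{\R^n}|Du|^pdx\right)^{1/p},\quad u\in{\cal D}^{1,p}(\R^n).
$$
Hynd and Seuffert proved that $C_*$ is attained and described the symmetry, monotonicity and limiting behavior of the extremals \cite{HS,HS2,HS3}; see also \cite{HLL0}. Morrey's inequality implies the {\it Hardy--Morrey inequality}
\be\label{HM}
\lambda_p(\Omega)\sup_\Omega\frac{|u|^p}{d^{p-n}}\le\int_\Omega|Du|^pdx
\ee
for $u$ in ${\cal D}^{1,p}_0(\Omega)$, the space of functions in ${\cal D}^{1,p}(\R^n)$ which vanish outside $\Omega$. Here $\lambda_p(\Omega)$ is the best constant, and a nonzero $u$ which gives equality is an {\it extremal} for $\Omega$.

The closest work to ours is that of Hynd, Larson and Lindgren \cite{HLL}. They showed
\be\label{upper}
\lambda_p(\Omega)\le\lambda_p(\R^n_+)=2^{n-1}C_*^{-p}
\ee
for every $\Omega$, with equality when $\Omega$ is convex. Their central result is that if $\Omega$ is bounded, $C^2$ and {\it not} mean convex, then \eqref{upper} is strict and $\Omega$ has an extremal. This leaves open whether mean convexity is the exact dividing line when $n\ge3$. We show that it is, provided $p$ is large. No boundedness or regularity of $\Omega$ is needed.

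\begin{thm}\label{mainThm}
For each $n\ge2$, there is $p_0(n)>n+2$ with the following property. If $p\ge p_0(n)$ and $\Omega\subsetneq\R^n$ is mean convex, then $\lambda_p(\Omega)=\lambda_p(\R^n_+)$. In particular,
\be\label{sharp}
|u(x)|\le 2^{-(n-1)/p}\,C_*\,d(x)^{1-n/p}\left(\int_\Omega|Du|^pdx\right)^{1/p}
\ee
for $u\in{\cal D}^{1,p}_0(\Omega)$ and $x\in\Omega$, and this constant is sharp. Moreover, $\Omega$ has an extremal if and only if one of its components is a half space.
\end{thm}

The converse extends the strict inequality of \cite{HLL} to arbitrary open sets, and its proof is much simpler.

\begin{thm}\label{converseThm}
Suppose $n\ge 2$, $p>n+2$, and $\Omega\subsetneq\R^n$ is open and not mean convex. Then $\lambda_p(\Omega)<\lambda_p(\R^n_+)$.
\end{thm}

\begin{cor}\label{mainCor}
Assume $n\ge2$ and $p\ge p_0(n)$.
\begin{enumerate}
\item[(i)] A bounded $C^2$ domain has an extremal if and only if the mean curvature of its boundary is negative somewhere.
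\item[(ii)] If $\Gamma\subset\R^n$ is a properly immersed minimal hypersurface without boundary, then \eqref{sharp} holds for $\Omega=\R^n\setminus\Gamma$. Equality at a point of $\Omega$ for some $u\not\equiv0$ is possible only if $\Gamma$ contains a hyperplane.
\end{enumerate}
\end{cor}

The threshold $p_0(n)$ does not depend on $\Omega$. We have not computed it, and our argument does not settle the range $n<p<p_0(n)$.

The known proofs do not adapt to Theorem \ref{mainThm}. The convex case of \eqref{sharp} rests on a supporting half space, which a mean convex set need not have even locally. The proof of \eqref{Hardy} works on each normal segment separately, which is possible because the optimal profile is a function of $d$. In contrast, the extremal for $\R^n_+$ depends on all the variables and is not explicit.

We argue by duality, as in Thomson's principle. The flux of a Morrey extremal flows from a point to the boundary of $\R^n_+$. We intercept it in a thin layer above this boundary and send it to $\partial\Omega$ along normal segments. This step uses the transport density of Evans and Gangbo \cite{EG} and a volume comparison of Heintze--Karcher type \cite{HK}. To leading order, the change in cost is a weighted average of $d-x_n$ over the layer. A mean value inequality shows this average is negative by a definite quadratic amount, which absorbs the errors when $p$ is large.

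Section \ref{extSec} contains estimates for the Morrey extremal which are uniform in $p$, and section \ref{mvSec} the mean value inequality. Theorem \ref{mainThm} is proved in section \ref{fluxSec}, and Theorem \ref{converseThm} and Corollary \ref{mainCor} in section \ref{convSec}. The volume comparison is in the appendix.

\section{The extremal near its antisymmetry plane}\label{extSec}
We write
$$
x=(y,s)\in\R^m\times\R,\quad m=n-1,\quad \rho=|y|,\quad e=e_n,\quad p'=\frac p{p-1},\quad\gamma=\frac{p-n}{p-1}.
$$
The letters $C,c$ denote positive constants which depend only on $n$, and $C_j$ may also depend on $j$. Unless stated otherwise, $p$ is large in terms of $n$.

Let $U$ be the Morrey extremal whose H\"older ratio is maximized at $\pm e$, with $U(\pm e)=\pm1$. We will use the following facts.
\begin{itemize}
\item $-\Delta_pU=\lambda(\delta_e-\delta_{-e})$, where $\lambda:=\int_{\R^n_+}|DU|^pdx=2^{n-1}C_*^{-p}$. The function $U$ is the unique minimizer of $\int_{\R^n}|Dv|^pdx$ subject to $v(\pm e)=\pm1$ \cite{HS,HS3}.
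\item $U$ is axially symmetric and odd in $s$. It is smooth with $DU\ne0$ away from $\pm e$, and $U_s>0$ on $\{s=0\}$. In $\R^n_+$, it is quasiconcave with values in $(0,1]$ \cite{HS}. It tends to $0$ at infinity \cite{HS2}.
\item In $\R^n_+$, $U$ is nonincreasing in $\rho$ and $U(x)\le U(|x|e)$ \cite[Theorems 1.2 and 1.3]{HS3}.
\end{itemize}
We set
$$
V=|DU|^{p-2}DU,\quad g(y)=U_s(y,0),\quad a=g^{p-1},\quad w=g^p.
$$
The weights $a$ and $w$ will turn out to vary on the scale
$$
\ell(y)=\ell_p(y):=\frac{1+\rho^2}{\sqrt{p+p^2\rho^2}}.
$$
Direct computation gives, for $p\ge10$,
\be\label{ell}
|D\ell|\le\tfrac12,\quad \rho|D\ell|\le2\ell,\quad|D^j\ell|\le C_j\ell^{1-j},\quad\sqrt p\,\ell\le1+\rho.
\ee

The function $|x-z|^\gamma$ is $p$-harmonic for $x\ne z$, and $U$ is $p$-superharmonic in $\R^n_+$. So for $z\in\R^n_+$ and $|x-z|\le z_n$, comparison gives
\be\label{cone}
U(x)\ge U(z)\left(1-\frac{|x-z|^\gamma}{z_n^\gamma}\right)\ge\gamma\,U(z)\left(1-\frac{|x-z|}{z_n}\right).
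\ee

\begin{lem}\label{basicLem}
\begin{enumerate}
\item[(i)] $\gamma s/(1+2\rho^2)\le U(y,s)\le s$ for $0\le s\le1/2$.
\item[(ii)] In $\{s\ge0\}$, $|DU|$ is nondecreasing along the upward gradient curves of $U$, and $|DU(x)|\le|x-e|^{-1}$.
\item[(iii)] $1/g$ is convex and $\gamma/(1+2\rho^2)\le g\le(1+\rho^2)^{-1/2}$.
\item[(iv)] $|D_yU|\le \dfrac{Cs}{p\ell}\,U_s$ for $0\le s\le c(1+\rho)$.
\end{enumerate}
Parts (i)--(iii) hold for every $p>n$.
\end{lem}
\begin{proof}
(i) The upper bound follows by comparison in $\R^n_+\setminus\{e\}$. For the lower bound, let $\vartheta$ be the hyperbolic distance to $e$, so that $\cosh\vartheta=(1+|x|^2)/2s$. If $\Phi$ is decreasing and $\kappa=|\Phi'|^{p-1}$, then
$$
\Delta_p\big[\Phi(\vartheta)\big]=-s^{-p}\big[\kappa'+\kappa\,(m\coth\vartheta-(p-n)\partial_\vartheta\log s)\big],\qquad|\partial_\vartheta\log s|\le1.
$$
Take $\Phi(\vartheta)=\gamma\int_0^{e^{-\vartheta}}(1-r^2)^{-m/(p-1)}dr$. Then $\kappa'=-\kappa(m\coth\vartheta+p-n)$, so $\Phi(\vartheta)$ is $p$-subharmonic in $\R^n_+\setminus\{e\}$. Also $\Phi(0)\le1$ and $\Phi(\infty)=0$. Hence $U\ge\Phi(\vartheta)\ge\gamma\exp(-\vartheta)$. Finally, $\exp(-\vartheta)\ge s/(1+2\rho^2)$ for $s\le1/2$.

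(ii) Let $\xi=DU/|DU|$. By quasiconcavity $D^2U\le0$ on $\xi^\perp$, so the equation gives $D^2U\xi\cdot\xi\ge0$. This is the first claim. The upward gradient curve from $x$ therefore has length at most $1/|DU(x)|$, and it can only end at $e$.

(iii) The bounds follow from (i) and (ii). For $\epsilon>0$ and small $r>0$, the points $(y_i,(1+\epsilon)r/g(y_i))$, $i=1,2$, lie in the convex set $\{U\ge r\}$. So does the segment between them. Sending $r\to0$ and then $\epsilon\to0$ shows that $1/g$ is convex.

(iv) We may assume $s,\rho>0$. Suppose $U(y+ry/\rho,s')\ge U(y,s)$ for some $r>0$ and $s'>s$. By quasiconcavity and the monotonicity in $\rho$,
$$
r|D_yU(y,s)|\le(s'-s)U_s(y,s).
$$
If $\rho\le2$, (i) allows us to take $r=\rho+p^{-1/2}$ and $s'=s(1+2(\rho+r)^2)/\gamma$. Then $(s'-s)/r\le Csr\le Cs/(p\ell)$.

If $\rho\ge2$, put $z=(y,-\rho/8)$. In $\R^n_+\cap B_{\rho/4}(z)$, we have $U(x)\le U(|x|e)\le CU(2y,\rho)$ after a bounded number of applications of \eqref{cone}. Comparing $U$ in this set with a multiple of $|x-z|^\gamma-(\rho/8)^\gamma$ gives $U(y,s)\le C(s/\rho)U(2y,\rho)$. By \eqref{cone}, $U(2y,s')\ge\gamma(s'/\rho)U(2y,\rho)$ for $s'\le\rho$. So we can take $r=\rho$ and $s'=Cs$, and we note $1/\rho\le C/(p\ell)$.
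\end{proof}

After an anisotropic rescaling, the equation for $U$ becomes uniformly elliptic with constants independent of $p$. This leads to the following estimates.

\begin{prop}\label{regProp}
For $j\ge1$,
\be\label{logg}
|D^j\log g|\le C_j\,p^{-1}\ell^{-j}.
\ee
For $0\le s\le c\sqrt p\,\ell(y)$, we have $V=a(y)(e+E)$, where
\be\label{Ebound}
E(y,0)=0\quad\text{and}\quad|D^j\partial_sE|\le C_j\,p^{-1/2}\ell^{-j-1}\quad(j\ge0).
\ee
\end{prop}
\begin{proof}
1. Fix $y_0$, and set $\ell_0=\ell(y_0)$, $T=c_1\sqrt p\,\ell_0$ and
$$
Q_i=\{|y-y_0|<i\ell_0/5,\ |s|<iT\},\quad i=1,\dots,5.
$$
By Lemma \ref{basicLem}(iv), we can choose $c_1=c_1(n)$ with $100nc_1^2\le1/2$ so that $\pm e\notin Q_5$ and
\be\label{angle}
|D_yU|\le p^{-1/2}U_s\quad\text{in }Q_5.
\ee
Let $A=U(y_0,5T)/T$. It follows from \eqref{angle} that $|U|\le AT$ in $Q_4$. A gradient curve of length $T$ which starts in $Q_i$, $i\le4$, stays in $Q_{i+1}$. Thus Lemma \ref{basicLem}(ii) gives $|DU|\le A$ in $Q_3$, and so
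$$
|U(y,s)-U(y_0,s)|\le\epsilon:=A\ell_0p^{-1/2}\le CAT/p\quad\text{in }Q_3.
$$

2. Put $A'=U(y_0,3T)/3T$. By \eqref{cone}, $A\le CA'$. The function $U-A's$ is annihilated by ${\cal L}=\Delta+(p-2)\xi_i\xi_j\partial_{ij}$, where $\xi=DU/|DU|$. By \eqref{angle},
$$
{\cal L}\big(|y|^2-4ns^2/p\big)\le2m+2-4n<0.
$$
Let $N=\max_{|s|\le3T}|U(y_0,s)-A's|$. The maximum principle in $Q_3$ yields
$$
|U-A's|\le\epsilon+N\,\frac{|y-y_0|^2+4n(9T^2-s^2)/p}{(3\ell_0/5)^2}.
$$
Taking $y=y_0$ gives $N\le\epsilon+N/2$. Hence $|U-A's|\le3\epsilon$ in $Q_3$. Similarly, if $|y_1-y_0|\le2\ell_0/5$, then
$$
|U-A's|\le C\epsilon\,\ell_0^{-2}\big(|y-y_1|^2+4ns(4T-s)/p\big)\quad\text{in }Q_3\cap\R^n_+.
$$
Therefore $|g(y_1)-A'|\le C\epsilon/T\le CA'/p$.

Now let $x\in Q_1\cap\R^n_+$. Following its gradient curve down to $\{s=0\}$ gives $|DU(x)|\ge A'(1-C/p)$. Following it up for length $T$ gives $T|DU(x)|\le A'T+6\epsilon$. Consequently,
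\be\label{modulus}
\big||DU|/g(y_0)-1\big|\le C/p\quad\text{in }Q_1.
\ee

3. Define $v$ for $|Y|<1/5$ and $|S|<c_1$ by
$$
U(y_0+\ell_0Y,\sqrt p\,\ell_0S)=g(y_0)\sqrt p\,\ell_0\,\big(S+v(Y,S)/p\big).
$$
Then $DU=g(y_0)(p^{-1/2}D_Yv,\,1+v_S/p)$, so $|Dv|\le C$ by \eqref{angle} and \eqref{modulus}. Moreover, $\operatorname{div}DI_p(Dv)=0$, where
$$
I_p(\zeta)=\big(|\zeta'|^2/p+(1+\zeta_n/p)^2\big)^{p/2}.
$$
As $p\to\infty$, $I_p$ converges locally in $C^\infty$ to $\exp(|\zeta'|^2/2+\zeta_n)$, whose Hessian is positive definite. The De Giorgi--Nash and Schauder estimates \cite{GT} thus bound each derivative of $v$ in a fixed neighborhood of the origin, independently of $p$ and $y_0$. The estimates \eqref{logg} and \eqref{Ebound} follow from
$$
\frac{g}{g(y_0)}=1+\frac{v_S(Y,0)}p,\qquad\frac Va=\frac{I_p(Dv(Y,S))^{1-2/p}}{I_p(Dv(Y,0))^{1-1/p}}\left(\frac{D_Yv}{\sqrt p},\,1+\frac{v_S}p\right).\qedhere
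$$
\end{proof}

\begin{lem}\label{tailLem}
Let $\psi(\rho)$ be one of the functions $a\rho^{m-1}$, $w\rho^{m-1}$, $w\ell$, and let $\epsilon>0$. There is a constant $C$ depending only on $n$ and $\epsilon$ such that
$$
C^{-1}\ell(\rho)\psi(\rho)\le\int_\rho^\infty\psi\,dr\le C\ell(\rho)\psi(\rho),\quad\rho\ge\epsilon p^{-1/2}.
$$
\end{lem}
\begin{proof}
For the lower bound, integrate over $(\rho,\rho+\ell)$ and use \eqref{ell} and \eqref{logg}. By Lemma \ref{basicLem}(iii), $\rho(1/g)'\ge1/g-1/g(0)$, and so
$$
-\frac{\rho g'}g\ge1-\frac1{\gamma\sqrt{1+\rho^2}}\ge\frac{\rho^2}{2(1+\rho^2)}-\frac{2n}p.
$$
If $\rho\ge C_0p^{-1/2}$ with $C_0=C_0(n)$ large, this and \eqref{ell} imply $(\ell\psi)'\le-c\psi$. The upper bound follows in this range. It extends to $\rho\ge\epsilon p^{-1/2}$ because $a$, $w$ and $\sqrt p\,\ell$ are comparable to $1$ for $\rho\le C_0p^{-1/2}$.
\end{proof}

\section{A mean value inequality}\label{mvSec}
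In this section and the next, $\Omega$ is mean convex and normalized so that
\be\label{normal}
B_1(e)\subset\Omega\quad\text{and}\quad0\notin\Omega.
\ee
We measure how far $\Omega$ is from $\R^n_+$ with the Lipschitz function
$$
f(x):=s-d(x),\quad x\in\R^n.
$$
It is subharmonic in $\Omega$ and vanishes on the segment from $0$ to $e$. Since $|Dd|=1$ a.e.\ in $\Omega$ and $Dd=0$ a.e.\ elsewhere,
\be\label{fs}
0\le f_s\le|Df|^2\le2f_s\le4\quad\text{a.e.}
\ee
In particular, $f$ is nondecreasing in $s$.

Let $\Lambda$ be a large number, to be fixed in terms of $n$. From now on $p$ is large in terms of $n$ and $\Lambda$. The constants $C_\Lambda,c_\Lambda$ may depend on $n$ and $\Lambda$, while $C,c$ still depend only on $n$. Define
$$
L(y):=\Lambda^{-1}\ell_{p/\Lambda^4}(y)\quad\text{and}\quad t:=s/L(y).
$$
By \eqref{ell},
\be\label{Lprop}
\Lambda\ell\le L\le\Lambda^3\ell,\quad|DL|\le\Lambda^{-1},\quad|D^jL|\le C_j\Lambda^{-j}L^{1-j}.
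\ee
We will also need the profiles
$$
k(t)=30(t-1)^2(2-t)^2\,1_{[1,2]}(t),\quad K(t)=\int_{-\infty}^tk,\quad\chi(t)=\min\{1,(3-t)_+\},
$$
and $\beta(z)=\min\{z^2,1\}$. Near $t=1$, the functions $K,k,k'$ are comparable to $(t-1)^3,(t-1)^2,t-1$. It follows that
\be\label{kineq}
\theta k\le C\big(K+\theta^2(k')_+\big)\quad\text{and}\quad(k')_-\le CK\qquad(0<\theta\le1).
\ee
For a function $h$ on $\R^n$, put $\overline h(y)=\int h(y,tL(y))k(t)dt$. Finally, define
$$
G_1:=\int_{\R^n}wK(t)\chi(t)f_s\,dx,\qquad G_2:=\int_{\R^n}wk(t)\beta(f/L)\,dx.
$$
These quantities are nonnegative. All the integrations below are justified by the bounds $|f|\le2|x|$ and $g\le(1+\rho^2)^{-1/2}$.

\begin{prop}\label{mvProp}
Suppose $\omega$ is a measurable radial function on $\R^m$ with $w/2\le\omega\le2w$. Then
$$
\int_{\R^m}\overline f\,\omega\,dy\ge\frac14G_2-\frac C\Lambda(G_1+G_2).
$$
\end{prop}
\begin{proof}
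1. As $f$ is subharmonic only in $\Omega$, we first truncate it. Let $\Theta$ be the concave $C^{1,1}$ function which equals $z-z^2$ for $|z|\le1/2$ and is affine on each of the two remaining half lines. Then
\be\label{Theta}
z-\Theta(z)\ge\tfrac12\beta(z),\quad0\le\Theta'\le2,\quad\Theta(z)-z\Theta'(z)=\min\{z^2,1/4\}.
\ee
Set $z=f/L$ and $F=L\,\Theta(z)$. We claim that
\be\label{DeltaF}
\Delta F\ge-\frac CL\big(F_s+\beta(z)\big)\quad\text{in }\{t>1\}
\ee
in the sense of distributions. Near a point of $\{t>1\}\setminus\Omega$, we have $z>1$ and $F=L/4$, so the claim follows from \eqref{Lprop}. In $\Omega$, mollifying $f$ and using the chain rule gives
$$
\Delta F\ge\min\{z^2,1/4\}\Delta L-\frac2L|Df-zDL|^2\,1_{\{|z|\le1/2\}}.
$$
By \eqref{fs}, $|Df|^2\le4F_s$ where $z\le1/4$, and $|Df|^2\le64\beta(z)$ elsewhere. This proves \eqref{DeltaF}.

2. Let $r_0=\epsilon p^{-1/2}$, and let $\omega_0$ be the multiple of $(r_0^2-\rho^2)_+^{1/2}$ with the same integral as $\omega$. By Lemma \ref{tailLem}, this integral is comparable to $p^{-m/2}$. We fix $\epsilon=\epsilon(n)\le1$ so small that the mean of $\omega_0$ over $\{\rho<r_0\}$ is at least $2$. Then $\omega_0\le C$. Let $\phi$ be the radial solution of $\Delta\phi=\omega-\omega_0$ in $\R^m$ which vanishes at infinity, so that
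$$
-\rho^{m-1}\phi'(\rho)=\int_\rho^\infty(\omega-\omega_0)r^{m-1}dr=\int_0^\rho(\omega_0-\omega)r^{m-1}dr.
$$
For $\rho\ge r_0$, $-\phi'$ is comparable to $w\ell$ by Lemma \ref{tailLem}. For $\rho<r_0$, $0\le-\phi'\le C\rho$, since $\omega_0$ is decreasing and $\omega\le2$. Applying Lemma \ref{tailLem} again, we find
\be\label{phi}
cw\ell^2\le\phi\le Cw\ell^2\quad\text{and}\quad|D\phi|\le Cw\ell.
\ee

We test \eqref{DeltaF} with the nonnegative function $\phi k(t)/L=\partial_s[\phi K(t)]$. Its Laplacian is
$$
(\omega-\omega_0)\frac{k(t)}L+\partial_sZ,\qquad Z:=2D\phi\cdot D_y[K(t)]+\phi\,\big(k'(t)|Dt|^2+k(t)\Delta t\big).
$$
Put $\theta=\ell/L\le1/\Lambda$. By \eqref{Lprop} and \eqref{phi},
$$
Z\ge w\big(c\theta^2(k')_+-C\theta^2(k')_--C\Lambda^{-1}\theta k\big).
$$
Integrating by parts in $s$ and using $F_s\ge0$, we obtain
\be\label{outer}
\int\overline F(\omega-\omega_0)dy\ge\int w\big(c\theta^2(k')_+-C\theta^2(k')_--C\Lambda^{-1}\theta k\big)F_s\,dx-C\Lambda^{-2}G_2.
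\ee

3. Next we estimate $\int\overline F\omega_0$. The ball of radius $r_0$ centered at $\frac12L(0)e$ lies in $B_1(e)\cap\{t<1\}$, and $f$ vanishes at its center. So the mean of $f$ over this ball is nonnegative. The marginal of the ball in $y$ is proportional to $\omega_0$, and $f$ is nondecreasing in $s$. Hence
$$
f_0:=\int\overline f\omega_0\,dy\Big/\int\omega_0\,dy\ge0.
$$
On ${\cal Z}=\{\rho<r_0,\ 1<t<2\}$, we have $|f|\le r_0\le L/4$, because $f$ vanishes on the axis there. Thus $F=f-f^2/L$ and $f_s\le2F_s$ on ${\cal Z}$. Also $w$, $\sqrt p\,\ell$ and $L/L(0)$ are comparable to $1$ on ${\cal Z}$. Now write
$$
\int\overline{f^2}\,\omega_0\,dy=f_0^2\int\omega_0\,dy+\int(\overline f-f_0)^2\omega_0\,dy+\int\overline{(f-\overline f)^2}\,\omega_0\,dy.
$$
The first term is at most $r_0\int\overline f\omega_0$. By Poincar\'e's inequality and \eqref{fs}, the second is at most
$$
Cr_0^2\int_{\rho<r_0}|D\overline f|^2dy\le Cr_0^2\int_{\cal Z}\frac kLf_s\,dx.
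$$
The monotonicity of $f$ gives $\overline{|f-\overline f|}\le2\int K(1-K)f_s\,ds$, so the third term is at most $Cr_0\int_{\cal Z}Kf_s\,dx$. Dividing by the minimum of $L$ on ${\cal Z}$, we conclude
\be\label{inner}
\int\overline F\omega_0\,dy\ge-C\int w\theta^2kF_s\,dx-C\Lambda^{-1}G_1.
\ee

4. Add \eqref{outer} and \eqref{inner} and apply \eqref{kineq}. For large $\Lambda$, the total coefficient of $\theta^2(k')_+$ is positive. Since $F_s\le2f_s$, it follows that $\int\overline F\omega\,dy\ge-C\Lambda^{-1}(G_1+G_2)$. Finally, $\int(\overline f-\overline F)\omega\,dy\ge G_2/4$ by \eqref{Theta}.
\end{proof}

We will intercept the flux of $U$ in the layer
$$
\Sigma:=\{2<t<3\}.
$$
Write $\hat f(y,t)=f(y,tL(y))$ and $\Sigma'=\Sigma\cap\{t>5/2,\ |f|\le L\}$.

\begin{lem}\label{layerLem}
For $2<t<3$, $\hat f(y,t)\ge\overline f(y)$. Moreover,
$$
\int_2^3\!\!\int_{\R^m}w(\hat f-\overline f)\,dy\,dt=G_1\quad\text{and}\quad\int_\Sigma w\beta(f/L)dx+\int_{\Sigma\setminus\Sigma'}w|Df|^2dx\le C(G_1+G_2).
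$$
\end{lem}
\begin{proof}
The first two assertions follow from $\hat f(y,t)-\overline f(y)=\int_0^{tL}K(s/L)f_s\,ds$. As $\beta$ is $2$-Lipschitz, $\beta(\hat f/L)\le\overline{\beta(f/L)}+2(\hat f-\overline f)/L$. Hence $\int_\Sigma w\beta(f/L)dx\le G_2+2G_1$. Lastly, $|Df|^2\le4K\chi f_s$ where $2<t\le5/2$, and $|Df|^2\le4\beta(f/L)$ where $|f|>L$.
\end{proof}

\section{Rerouting the flux}\label{fluxSec}
Theorem \ref{mainThm} will follow from a quantitative version of \eqref{sharp}.

\begin{prop}\label{keyProp}
There are $\Lambda$ and $p_0$, depending only on $n$, such that the following holds. If $p\ge p_0$ and $\Omega$ is mean convex and satisfies \eqref{normal}, then
$$
\lambda|u(e)|\le\left(\lambda-\tfrac18(G_1+G_2)\right)^{1/p'}\left(\int_\Omega|Du|^pdx\right)^{1/p},\quad u\in C_c^\infty(\Omega).
$$
\end{prop}

We set $\delta=p^{-1/2}$ and write $O(\delta)$ for a quantity bounded by $C_\Lambda\delta$. Let $\nu=Dd$, and define
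$$
\mu:=\frac aL1_\Sigma,\qquad R:=(V-a\chi(t)e)\,1_{\R^n_+}.
$$
For $u\in C_c^\infty(\Omega)$, the equation for $U$ gives $\lambda u(e)=\int_{\R^n_+}V\cdot Du\,dx+\int_{\R^m}a\,u(y,0)dy$. Since $\mu=-\partial_s(a\chi)$, integration by parts in $s$ leads to
\be\label{rep}
\lambda u(e)=\int_{\R^n}R\cdot Du\,dx+\int_{\R^n}u\mu\,dx.
\ee

We will carry the mass $\mu$ to $\partial\Omega$ along normal segments, except where these segments are long. To this end, let
$$
\eta:=\min\{1,(d/L-9)_+\},
$$
and let $\sigma$ be the transport density of $(1-\eta)\mu$ given by Proposition \ref{transportProp}. Then
\be\label{short}
\int u(1-\eta)\mu\,dx=\int\sigma\nu\cdot Du\,dx.
\ee
Only segments which start in $\Sigma$ and have length at most $10L$ contribute to $\sigma$. By \eqref{Lprop} and \eqref{logg}, these segments lie in ${\cal N}:=\{|t|\le20\}$, and along each of them $a$ changes by at most a factor $C_\Lambda$ and $g$ by a factor $1+O(\delta)$. Thus $\sigma$ vanishes outside ${\cal N}$ and $\sigma\le C_1a$, where $C_1\ge1$ depends on $n$ and $\Lambda$.

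\subsection{The cost of one segment}
We need to bound $\int|R+\sigma\nu|^{p'}dx$. The first step is to replace the integrand by an affine function of $\sigma$ which is exact for the half space.

For $x\in{\cal N}$ and a unit vector $\xi$, set
$$
\overline\sigma(x,\xi):=\begin{cases}\int_0^\infty\mu(x+\tau\xi)d\tau,&|\xi-e|\le1/2,\\ C_1a(y),&|\xi-e|>1/2.\end{cases}
$$
By \eqref{sigmaBound}, $\sigma(x)\le\overline\sigma(x,\nu(x))$. Also note $\overline\sigma(x,e)=a\chi$.

Extend $E$ by $0$ to $\{s<0\}$. By Proposition \ref{regProp}, $R=a((1-\chi)e+E)$ in ${\cal N}$, and $|E|\le C_2\delta t_+\le1$ there for some $C_2=C_2(n,\Lambda)$. Since $R=(1-\chi)V+\chi aE$, convexity gives
$$
|R|^{p'}\le P:=(1-\chi)|V|^{p'}+C_2\delta\,\chi\,w\,t_+\quad\text{in }\R^n.
$$
Where $\overline\sigma>0$, define
$$
M(x,\xi):=\frac{|R+\overline\sigma\xi|^{p'}-P}{\overline\sigma}.
$$
Using convexity once more, we find
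\be\label{chord}
|R+\sigma\nu|^{p'}\le P+\sigma M(x,\nu).
\ee
The cost of the segment from $x\in\Sigma$ with length $r\le10L$ and direction $-\xi$ is
$$
{\cal C}(x,r,\xi):=\int_0^rM(x-\tau\xi,\xi)d\tau.
$$
Integrating \eqref{chord} and applying \eqref{sigmaDef}, we obtain
\be\label{total}
\int|R+\sigma\nu|^{p'}dx\le\int P\,dx+\int_\Omega(1-\eta)\mu\,{\cal C}(x,d,\nu)\,dx.
\ee
For the half space itself, $\sigma=\overline\sigma=a\chi$ and $R+\sigma e=V$ in $\R^n_+$. So \eqref{chord} is an equality in this case, and
\be\label{flat}
\lambda=\int P\,dx+\int\mu\,{\cal C}(x,s,e)\,dx.
\ee

\begin{lem}\label{costLem}
There are a function $\alpha(y,t)$ and an $\R^m$-valued field $b(y,t)$ on $\R^m\times(2,3)$, respectively invariant and equivariant under orthogonal transformations of $y$, such that
\be\label{alphab}
|\alpha|+|b|+L|D_yb|=O(\delta)
\ee
and, for almost every $x\in\Sigma$,
\begin{align}
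1_\Omega(1-\eta)\,{\cal C}(x,d,\nu)\le{}&{\cal C}(x,s,e)+g\big[-(1-\alpha)f+Lb\cdot D_yf\big]\nonumber\\
&+gL\big[C_\Lambda\delta\big(\beta(f/L)+|Df|^2\big)-c_\Lambda|Df|^21_{\Sigma'}\big].\label{cost}
\end{align}
\end{lem}
\begin{proof}
In this proof, derivatives in $y$ are taken at fixed $t$ and measured in units of $L$. That is, a derivative of order $j$ in $y$ is multiplied by $L^j$.

1. Put $\zeta=\overline\sigma/a\le C_\Lambda$. Formally setting $p'=1$ and $\delta=0$ in $M/g$ gives
$$
M_\infty:=\frac{|(1-\chi)e+\zeta\xi|-(1-\chi)}\zeta.
$$
Since $|(1-\chi)e+\zeta\xi|^2=(1-\chi+\zeta)^2-(1-\chi)\zeta|\xi-e|^2$, we have
\be\label{Minf}
M_\infty\le1-c_\Lambda(1-\chi)|\xi-e|^2,\quad\text{with equality if }\xi=e.
\ee
If $|\xi-e|>1/2$, then $\zeta=C_1$ and clearly $M/g-M_\infty=O(\delta)$.

Suppose $|\xi-e|\le1/2$ and $t<3$. In ${\cal N}$, the variable $t$ increases along the ray $x+\tau\xi$ at a rate comparable to $1/L$. Using it as the variable of integration, we find $\zeta=\chi\kappa$, where $\kappa$ is the average over $t'\in(\max\{t,2\},3)$ of
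$$
\frac{a(y')}{a(y)L(y')}\frac{d\tau}{dt'}.
$$
Here $(y',t')$ is the point of the ray at level $t'$. By \eqref{logg} and \eqref{Lprop}, $\kappa\ge c_\Lambda$, and $\kappa$ and its derivatives up to order four in $(y,\xi)$ are bounded by $C_\Lambda$. For $t\le1$, the same is true of its derivatives in $(y,t,\xi)$. With $H(\cdot)=|\cdot|^{p'}$,
$$
\frac Mg=\frac1\kappa\left[H(e+E)-C_2\delta t_++\int_0^1DH\big(e+E+r\chi(\kappa\xi-e)\big)\cdot(\kappa\xi-e)\,dr\right].
$$
The same formula with $p'=1$, $E=0$ and $\delta=0$ gives $M_\infty$. The arguments of $H$ and $DH$ stay in a compact subset of $\R^n\setminus\{0\}$ which depends only on $n$ and $\Lambda$. In view of \eqref{Ebound}, we conclude:
\begin{quote}
$(*)$ $M/g-M_\infty$ and its derivatives up to order three in $(y,\xi)$ are $O(\delta)$. For $t\le1$, they are Lipschitz in $t$ with constant $O(\delta)$.
\end{quote}
The function $M_\infty$ satisfies the same bounds with $C_\Lambda$ in place of $O(\delta)$.

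2. For $x\in\Sigma$, define $\varrho$ by
$$
{\cal C}(x,r,\xi)=g(y)\left[\int_0^rM_\infty(x-\tau\xi,\xi)d\tau+L(y)\varrho(x,z,\xi)\right],\qquad z=\frac{s-r}{L(y)}.
$$
By step 1 and \eqref{logg}, $\varrho=O(\delta)$. Now suppose $|z|,|\xi-e|\le1/10$. The level $t_0$ of the endpoint $x-r\xi$ is a smooth function of $(y,t,z,\xi)$ with $|t_0|\le1/2$, and $t_0=0$ when $(z,\xi)=(0,e)$. Parametrizing the segment by its level gives
$$
\varrho=\int_{t_0}^tJ(y,t,t',\xi)\,dt'.
$$
By \eqref{logg}, $J$ inherits the bounds $(*)$, with $t'$ in the role of $t$. Therefore $\varrho$ is $C^{1,1}$ in $(z,\xi)$ with norm $O(\delta)$. In addition, its first derivatives at $(z,\xi)=(0,e)$ are $C^1$ in $y$ with norm $O(\delta)$. Writing $\xi=(\xi',\xi_n)$, we have
\be\label{Taylor}
\varrho(x,z,\xi)=\varrho(x,0,e)+\alpha z-b\cdot\xi'+O(\delta)\big(\beta(z)+|\xi-e|^2\big),
\ee
where $\alpha$ and $b$ satisfy \eqref{alphab}. Their symmetry follows from the axial symmetry of the construction. For all the other $(z,\xi)$ with $0\le r\le10L$, \eqref{Taylor} holds trivially, since $\beta(z)+|\xi-e|^2\ge1/100$.

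3. Let $x\in\Sigma\cap\Omega$ with $d\le10L$, and take $r=d$ and $\xi=\nu$. Then $z=f/L$, $\xi'=-D_yf$ and $|\xi-e|=|Df|$. If $x\in\Sigma'$, then $d\ge L$ and $1-\chi\ge1/4$ on the first $L/8$ of the segment. So \eqref{Minf} and \eqref{Taylor} show that ${\cal C}(x,d,\nu)$ is at most the right hand side of \eqref{cost}.

It remains to check that this right hand side is nonnegative when $d>9L$ and when $x\notin\Omega$. In the first case, it equals $g[d+O(\delta)d]$. In the second, it equals $gL[O(\delta)+2C_\Lambda\delta]$, which is nonnegative after enlarging $C_\Lambda$ in \eqref{cost}.
\end{proof}

\subsection{The total cost}
\begin{proof}[Proof of Proposition \ref{keyProp}]
1. We insert \eqref{cost} into \eqref{total} and subtract \eqref{flat}. Note that $g\mu\,dx=w\,dy\,dt$ on $\Sigma$ and $D_yf=D_y\hat f-tf_sDL$. Integrating by parts in $y$ and using \eqref{fs}, we get
\begin{align*}
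\int|R+\sigma\nu|^{p'}dx-\lambda\le{}&-\int_2^3\!\!\int_{\R^m}\tilde\omega\hat f\,dy\,dt\\
&+C_\Lambda\delta\int_\Sigma w\big(\beta(f/L)+|Df|^2\big)dx-c_\Lambda\int_{\Sigma'}w|Df|^2dx,
\end{align*}
where
$$
\tilde\omega:=(1-\alpha)w+\operatorname{div}_y(wLb)=w(1+O(\delta))
$$
is radial in $y$. Put $\omega=\int_2^3\tilde\omega\,dt$. By Lemma \ref{layerLem} and Proposition \ref{mvProp},
$$
\int_2^3\!\!\int\tilde\omega\hat f\,dy\,dt\ge\frac12G_1+\int\overline f\omega\,dy\ge\left(\frac14-\frac C\Lambda\right)(G_1+G_2).
$$
For large $p$, we have $C_\Lambda\delta\le c_\Lambda$, so the two integrals of $w|Df|^2$ over $\Sigma'$ have a nonpositive sum. Lemma \ref{layerLem} bounds the remaining errors. Thus
\be\label{maincost}
\int|R+\sigma\nu|^{p'}dx\le\lambda-\left(\frac14-\frac C\Lambda-C_\Lambda\delta\right)(G_1+G_2).
\ee

2. We now treat the mass $\eta\mu$ by moving it toward the axis. Let ${\cal B}=\Sigma\cap\{d>9L\}$. Since $d\le|x|$, the set ${\cal B}$ does not meet $\{\rho\le p^{-1/2}\}$. For fixed $t\in(2,3)$ and a unit vector $\hat y$, set $\psi(\rho)=(\eta|u|)(\rho\hat y,tL(\rho))$. By Lemma \ref{tailLem},
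$$
\int_0^\infty\psi\,a\rho^{m-1}d\rho=\int_0^\infty\psi'(\rho)\left(\int_\rho^\infty ar^{m-1}dr\right)d\rho\le C\int_0^\infty|\psi'|\,\ell a\rho^{m-1}d\rho.
$$
We have $|D\eta|\le2/L$ on $\{9L<d<10L\}$ and $D\eta=0$ a.e.\ elsewhere. Integrating in $t$ and $\hat y$, we find
$$
\int|u|\eta\mu\,dx\le\frac C\Lambda\left(\int_{\cal B}a|Du|dx+\int|u|h\,dx\right),\qquad h:=\mu1_{{\cal B}\cap\{d<10L\}}.
$$
Let $\sigma_h$ be the transport density of $h$. Then $\int|u|h\le\int\sigma_h|Du|$ and $\int g\sigma_h\le C\int_{\cal B}w$. Hence
\be\label{long}
\int|u|\eta\mu\,dx\le\int\sigma_1|Du|dx,\qquad\sigma_1:=\frac C\Lambda(a1_{\cal B}+\sigma_h).
\ee
Since $\beta(f/L)=1$ on ${\cal B}$, Lemma \ref{layerLem} gives $\int g\sigma_1dx\le C\Lambda^{-1}(G_1+G_2)$.

3. Set $W=|R+\sigma\nu|+\sigma_1$. By \eqref{rep}, \eqref{short} and \eqref{long},
$$
\lambda|u(e)|\le\int W|Du|dx\le\|W\|_{p'}\|Du\|_p.
$$
The function $\sigma_1$ vanishes outside ${\cal N}$, and $W\le C_\Lambda a$ in ${\cal N}$. So for large $p$,
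$$
W^{p'}\le|R+\sigma\nu|^{p'}+p'(C_\Lambda a)^{1/(p-1)}\sigma_1\le|R+\sigma\nu|^{p'}+2g\sigma_1.
$$
Therefore \eqref{maincost} also holds for $\int W^{p'}dx$, with a larger $C=C(n)$. We conclude by first choosing $\Lambda$ with $C/\Lambda\le1/16$, and then $p_0$ so large that $C_\Lambda\delta\le1/16$ and all the earlier requirements on $p$ are met.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainThm}]
We recall three facts from section 2 of \cite{HLL}: \eqref{HM} is invariant under similarity transformations, $C_c^\infty(\Omega)$ is dense in ${\cal D}^{1,p}_0(\Omega)$, and the supremum in \eqref{HM} is attained.

Given $x\in\Omega$, we may assume that $x=e$ and that $0$ is a nearest point of $\partial\Omega$. Then \eqref{normal} holds, and Proposition \ref{keyProp} extends to ${\cal D}^{1,p}_0(\Omega)$ by density. It gives $\lambda|u(e)|^p\le\int|Du|^pdx$, which is \eqref{sharp}. In view of \eqref{upper}, $\lambda_p(\Omega)=\lambda$.

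Suppose $u$ is an extremal. We normalize so that the supremum in \eqref{HM} is attained at $e$ and $u(e)=1$. Proposition \ref{keyProp} forces $G_2=0$, so $d=s$ on $\{1<t<2\}$. At these points $Dd=e$, and the nearest boundary point to $(y,s)$ is $(y,0)$. Thus $\Omega$ does not meet $\{s=0\}$. The odd extension of $u|_{\R^n_+}$ has the values $\pm1$ at $\pm e$ and energy at most $2\lambda$. It must therefore equal $U$, and $u=\max\{U,0\}$. As $U>0$ in $\R^n_+$, this half space is a component of $\Omega$. Conversely, if $\R^n_+$ is a component of $\Omega$, then $\max\{U,0\}$ is an extremal.
\end{proof}

\section{Necessity of mean convexity}\label{convSec}
\begin{lem}\label{touchLem}
Suppose $\Omega$ is not mean convex. After a rigid motion, $0\in\partial\Omega$, $d(\tau e)=\tau$ for small $\tau>0$, and $\Omega$ contains $\{s>h(y)\}$ near $0$ for some quadratic form $h$ with $\Delta h<0$.
\end{lem}
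\begin{proof}
Since $d$ is not superharmonic, there is a quadratic polynomial $\psi$ with $\Delta\psi>0$ which touches $d$ from below at some $x_0\in\Omega$. We may assume that $x_0=re$ and that $0$ is a nearest point of $\partial\Omega$. Then $\psi(x)\le|x|$ near $x_0$, with equality at $x_0$. Hence $D\psi(x_0)=e$ and $\psi_{ss}\le0$, so $\Delta_y\psi>0$. For $x$ near $0$,
$$
d(x)\ge d(x+x_0)-r\ge\psi(x+x_0)-r.
$$
We can now take $h(y)=-\frac12D_y^2\psi\,y\cdot y+\epsilon|y|^2$ with $\epsilon>0$ small.
\end{proof}

The following domain variation is in the spirit of \cite{GR} and \cite{HLL}. In it, constants may depend on $p$ and $\Omega$.

\begin{proof}[Proof of Theorem \ref{converseThm}]
Let $h$ be as in Lemma \ref{touchLem}. Choose $\varphi\in C_c^\infty(\R^n)$ with small support and equal to $1$ near $0$. For small $\tau>0$, set
$$
v(x)=\varphi(\tau x)\max\{U(x),0\}\quad\text{and}\quad u(y,s)=v(y,s-\tau h(y)).
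$$
Then $u\in{\cal D}^{1,p}_0(\tau^{-1}\Omega)$, $u(e)=1$, and $e$ is at distance $1$ from the boundary of $\tau^{-1}\Omega$. By Lemma \ref{basicLem}(ii), $|Dv|\le C/|x|$ for $|x|\ge2$. Since $p>n+2$,
$$
\int|Du|^pdx=\int|Dv-\tau v_s(Dh,0)|^pdx=\lambda-\tau p\int_{\R^n_+}U_s\,V\cdot(Dh,0)\,dx+O(\tau^2).
$$
The field $pU_sV-|DU|^pe$ is divergence free in $\R^n_+\setminus\{e\}$ and equals $(p-1)we$ on $\{s=0\}$. We test it with $h$, which vanishes to second order at $e$, and obtain
$$
-p\int_{\R^n_+}U_s\,V\cdot(Dh,0)\,dx=(p-1)\int_{\R^m}wh\,dy=\frac{(p-1)\Delta h}{2m}\int_{\R^m}w|y|^2dy<0.
$$
Thus $\lambda_p(\Omega)=\lambda_p(\tau^{-1}\Omega)\le\int|Du|^pdx<\lambda$ for small $\tau$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{mainCor}]
If the mean curvature of a bounded $C^2$ domain is negative somewhere, the domain has an extremal by Theorem D of \cite{HLL}. Otherwise it is mean convex and has none, by Theorem \ref{mainThm}. This proves (i).

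For (ii), it suffices to check that $\R^n\setminus\Gamma$ is mean convex. If not, Lemma \ref{touchLem} shows that a sheet of $\Gamma$ through $0$ is locally the graph of a function $h_1\le h$ with $h_1(0)=0$. Then $Dh_1(0)=0$ and $\Delta h_1(0)<0$, which contradicts the minimal surface equation.
\end{proof}

\appendix
\section{Transport along normal segments}
We include a proof of the following form of the Heintze--Karcher comparison, as we need it without any regularity of $\partial\Omega$. Recall that $\nu=Dd$.

\begin{prop}\label{transportProp}
Suppose $\Omega$ is mean convex and $h\ge0$ is a Borel function with $\int hd\,dx<\infty$. There is a nonnegative $\sigma_h\in L^1(\R^n)$, vanishing outside $\Omega$, such that
\be\label{sigmaDef}
\int_\Omega\psi(x,\nu(x))\sigma_h(x)dx=\int_\Omega h(x)\int_0^{d(x)}\psi(x-\tau\nu(x),\nu(x))\,d\tau\,dx
\ee
for every bounded Borel function $\psi$. For almost every $x\in\Omega$,
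\be\label{sigmaBound}
\sigma_h(x)\le\int_0^{\tau(x)}h(x+\tau\nu(x))d\tau,\qquad\tau(x):=\sup\{\tau\ge0:d(x+\tau\nu(x))=d(x)+\tau\}.
\ee
Moreover, $\int uh\,dx=\int\sigma_h\nu\cdot Du\,dx$ for $u\in C_c^\infty(\Omega)$.
\end{prop}
\begin{proof}
Fix $\tau>0$. Let $A_\tau$ be the set of $z\in\Omega$ at which $d$ is differentiable and $d(z+\tau\nu(z))=d(z)+\tau$, and put $S(z)=z+\tau\nu(z)$ for $z\in A_\tau$. Suppose $d$ is differentiable at $x$ and $d(x)>\tau$. Then $z=x-\tau\nu(x)$ belongs to $A_\tau$, $\nu(z)=\nu(x)$, and $S(z)=x$.

At each $z\in A_\tau$, the function $d$ is touched from below by $d(z)+\tau-|\cdot-S(z)|$ and from above by the distance to the nearest boundary point. It follows that $S$ is locally Lipschitz on $A_\tau$. As $d$ is locally semiconcave in $\Omega$, it is twice differentiable almost everywhere, and $DS=I+\tau D^2d$ almost everywhere on $A_\tau$. The lower touching function shows $I+\tau D^2d\ge0$, and \eqref{MC} gives $\operatorname{tr}D^2d\le0$. By the arithmetic-geometric mean inequality, $0\le\det DS\le1$. The area formula now yields
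$$
\int_{\{d>\tau\}}h(x)\psi(x-\tau\nu(x))dx\le\int_{A_\tau}h(z+\tau\nu(z))\psi(z)dz
$$
for each Borel $\psi\ge0$.

Integrating in $\tau$, we see that the finite measure defined by the right hand side of \eqref{sigmaDef} has a density $\sigma_h$ which satisfies \eqref{sigmaBound}. The test function may depend on $\nu$ because $\nu$ is constant along each segment. The last assertion follows from \eqref{sigmaDef} and $u(x)=\int_0^{d(x)}\nu(x)\cdot Du(x-\tau\nu(x))d\tau$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFT} G. Barbatis, S. Filippas and A. Tertikas. A unified approach to improved $L^p$ Hardy inequalities with best constants. {\it Trans. Amer. Math. Soc.} 356 (2004), 2169--2196.

\bibitem{EG} L. C. Evans and W. Gangbo. Differential equations methods for the Monge--Kantorovich mass transfer problem. {\it Mem. Amer. Math. Soc.} 137 (1999), no. 653.

\bibitem{GR} N. Ghoussoub and F. Robert. The effect of curvature on the best constant in the Hardy--Sobolev inequalities. {\it Geom. Funct. Anal.} 16 (2006), 1201--1245.

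\bibitem{GT} D. Gilbarg and N. S. Trudinger. {\it Elliptic partial differential equations of second order}. Springer, 2001.

\bibitem{HK} E. Heintze and H. Karcher. A general comparison theorem with applications to volume estimates for submanifolds. {\it Ann. Sci. \'Ecole Norm. Sup.} 11 (1978), 451--470.

\bibitem{HLL0} R. Hynd, S. Larson and E. Lindgren. Decay of extremals of Morrey's inequality. arXiv:2306.03471.

\bibitem{HLL} R. Hynd, S. Larson and E. Lindgren. On a Hardy--Morrey inequality. {\it J. Funct. Anal.} 289 (2025), 111002.

\bibitem{HS} R. Hynd and F. Seuffert. Extremal functions for Morrey's inequality. {\it Arch. Ration. Mech. Anal.} 241 (2021), 903--945.

\bibitem{HS2} R. Hynd and F. Seuffert. Asymptotic flatness of Morrey extremals. {\it Calc. Var. Partial Differential Equations} 59 (2020), Paper No. 159.

\bibitem{HS3} R. Hynd and F. Seuffert. On the symmetry and monotonicity of Morrey extremals. {\it Commun. Pure Appl. Anal.} 19 (2020), 5285--5303.

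\bibitem{LLL} R. T. Lewis, J. Li and Y. Li. A geometric characterization of a sharp Hardy inequality. {\it J. Funct. Anal.} 262 (2012), 3159--3185.

\bibitem{MMP} M. Marcus, V. J. Mizel and Y. Pinchover. On the best constant for Hardy's inequality in $\R^n$. {\it Trans. Amer. Math. Soc.} 350 (1998), 3237--3255.

\bibitem{Psa} G. Psaradakis. $L^1$ Hardy inequalities with weights. {\it J. Geom. Anal.} 23 (2013), 1703--1728.

\end{thebibliography}

\end{document}
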